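# The Bernstein–Sato polynomial of a monomial ideal, with multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budur, Mustață and Saito described the set of roots of the Bernstein–Sato polynomial of a monomial ideal. We determine the polynomial itself. Each multiplicity is the nilpotency order of an ample class on an explicit open subset of a projective toric variety. For normal ideals this gives a closed formula in terms of the Newton polyhedron. We deduce the strong monodromy conjecture with multiplicities for all monomial ideals, answering a question of Howald, Mustață and Yuen. We also show that every torus-invariant open subset of a projective toric variety occurs in the formula.

## 1. Introduction

### 1.1. Known results

Let $\mathfrak a\subset\mathbb C[x_1,\dots,x_n]$ be a nonzero proper monomial ideal, with Bernstein–Sato polynomial $b_{\mathfrak a}(s)$ as defined in [BMS1]. Write $\mu(\alpha)$ for the multiplicity of $-\alpha$ as a root of $b_{\mathfrak a}$. Put $\Gamma=\{m\in\mathbb N^n: x^m\in\mathfrak a\}$, $P=\operatorname{conv}\Gamma$ and $e=(1,\dots,1)$. We use the conventions $0\in\mathbb N$ and $\max\emptyset=0$.

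Call a nonempty proper face of $P$ *essential* if it lies in no coordinate hyperplane. The letters $Q,G$ denote essential faces, and $F$ denotes an essential facet. Every proper face containing an essential face is essential.

Let $V_Q$ be the linear span of $Q$, and let $L_Q$ be the linear form on $V_Q$ equal to $1$ on $Q$. Define the positive integer $m_Q$ by $L_Q(V_Q\cap\mathbb Z^n)=\frac1{m_Q}\mathbb Z$. Let $S_Q$ be the monoid generated by $\Gamma-(\Gamma\cap Q)$, and put
$$M_Q=e+S_Q,\qquad M'_Q=v+M_Q\quad(\text{for any }v\in\Gamma\cap Q).$$
We call $(Q,u)$ a *root pair* if $u\in(M_Q\setminus M_Q')\cap V_Q$.

**Theorem** ([BMS3, Theorem 1.1]). *The roots of $b_{\mathfrak a}$ are the numbers $-L_Q(u)$, where $(Q,u)$ runs over the root pairs.*

This gives no multiplicities. A second description of the roots is in [BMS2], and the theory was extended to toric varieties in [HM] and to positive characteristic in [QG]. For an individual ideal, $b_{\mathfrak a}$ can be computed by elimination [BMS1]. Recent general results involving multiplicities include the reduction to hypersurfaces [Mu], the product formula for ideals in disjoint variables [XZ], and the relation to weight filtrations [LY]. To my knowledge, no description of the multiplicities for monomial ideals has been given.

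Howald, Mustață and Yuen proved that the real part of every pole of the Igusa zeta function of $\mathfrak a$ is a root of $b_{\mathfrak a}$ [HMY, Theorem 1.2]. They left open whether a pole of order $k$ gives a root of multiplicity at least $k$, because the multiplicities were not understood [HMY, Remark 4.3]. For general ideals this statement is conjectured in [XZ, Conjecture 1.1].

### 1.2. The index of a fan

Let $W$ be a real vector space with a rational structure, and let $K\subset W^*$ be a full-dimensional rational polytope. Put $\varphi(x)=\min_{\xi\in K}\xi(x)$. The normal fan $\Sigma_K$ consists of the cones
$$\sigma_E=\{x:\xi(x)=\varphi(x)\text{ for all }\xi\in E\},$$
where $E$ runs over the nonempty faces of $K$.

Let $\Sigma\subset\Sigma_K$ be a nonempty subfan. Choose a rational simplicial subdivision $T$ of $\Sigma$, with ray generators $r_j$. Let $\mathbb C[T]$ be its Stanley–Reisner ring, with variables $t_j$. Set
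$$H(T)=\mathbb C[T]\Big/\Big(\sum_j\theta(r_j)t_j:\theta\in W^*\Big),\qquad \omega=\sum_j\varphi(r_j)t_j,$$
$$\nu(K,\Sigma)=\min\{k:\omega^k=0\text{ in }H(T)\}.$$
This number does not depend on $T$ (Lemma 2.1), and it is unchanged by translating or rescaling $K$. Geometrically, $H(T)$ is the Chow ring of the toric variety of $T$, and $-\omega$ is the pullback of the ample class defined by $K$.

For an essential face $Q$ put
$$K_Q=\operatorname{conv}\{L_F:F\supset Q\}.$$
This is a cross-section of the normal cone of $P$ along $Q$. So $\dim K_Q=\operatorname{codim}Q-1$, and its faces are the $K_G$ with $G\supset Q$.

Fix a rational extension of $L_Q$ to $\mathbb R^n$. After translation by $-L_Q$, the polytope $K_Q$ is full-dimensional in $(\mathbb R^n/V_Q)^*$. Let $\Sigma_Q$ be its normal fan, and let $\sigma_G$ be the normal cone of $K_G$. This cone spans $V_G/V_Q$.

For a root pair $(Q,u)$ define
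$$\Sigma_{Q,u}=\{\sigma_G: G\supset Q,\ u\notin M'_G\},\qquad \nu(Q,u)=\nu(K_Q,\Sigma_{Q,u}).$$
Since $M'_G$ increases with $G$, the set $\Sigma_{Q,u}$ is a nonempty subfan of $\Sigma_Q$.

### 1.3. New results

**Theorem A.** *For every nonzero proper monomial ideal,*
$$b_{\mathfrak a}(s)=\operatorname*{lcm}_{(Q,u)\text{ root pair}}\big(s+L_Q(u)\big)^{\nu(Q,u)}.$$
*We have $1\le\nu(Q,u)\le\operatorname{codim}Q$. The upper bound is attained if and only if $u\notin M'_F$ for every facet $F\supset Q$.*

Only finitely many pairs need to be examined (§4). Forgetting the exponents recovers the theorem of [BMS3], which we do not use.

**Theorem B.** *Suppose $\mathfrak a^k$ is integrally closed for all large $k$. Then*
$$\mu(\alpha)=\max\{\operatorname{codim}Q:\ m_Q\alpha\in\mathbb Z,\ \ \alpha-1<L_F(e)\le\alpha\text{ for all }F\supset Q\}.$$

**Theorem C.** *Let $\mathfrak a$ be any nonzero proper monomial ideal. Its $p$-adic zeta function ($q=p$) and its motivic zeta function ($q=\mathbb L$) are finite sums of terms*
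$$\frac{R(q^{-1},q^{-s})}{\prod_i(1-q^{-k_i-N_is})},$$
*where $R$ is an integer polynomial and $\prod_i(k_i+N_is)$ divides $b_{\mathfrak a}(s)$ in $\mathbb Q[s]$. In particular, for every prime $p$, the real part of a pole of order $k$ is a root of multiplicity at least $k$. Moreover, $b_{\mathfrak a}(s)Z_{\rm top}(s)$ is a polynomial.*

The next result shows that arbitrary subfans are needed in Theorem A.

**Theorem D.** *Let $K$ be a rational polytope of dimension $d\ge1$. There is a polyhedron $P\subset\mathbb R^{d+2}$ with the following property. For every nonempty subfan $\Sigma\subset\Sigma_K$, some monomial ideal with Newton polyhedron $P$ has a root pair with $(K_Q,\Sigma_{Q,u})\cong(K,\Sigma)$ and satisfies $\mu(2)=\nu(K,\Sigma)$.*

Theorem A also has explicit consequences for all monomial ideals. Put $\lambda=\min_FL_F(e)>0$; this is the log canonical threshold of $\mathfrak a$.

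**Corollary E.**

1. *If $\alpha<\lambda+1$, then $\mu(\alpha)=\max\{\operatorname{codim}Q:\alpha\in L_Q(M_Q\cap V_Q)\}$.*
2. *If $-\alpha$ is a root, then $\mu(\alpha)\le n+1-\lceil\alpha\rceil$. This is sharp for every rational $\alpha\in(0,n]$.*
3. *$\mu(\alpha)=n$ if and only if $0<\alpha\le1$ and $\alpha v\in\mathbb Z_{>0}^n$ for some vertex $v$ of $P$.*
4. *For every $\alpha$,*
$$\max_{k\in\mathbb Z}\mu(\alpha+k)\le\max\{\operatorname{codim}Q:m_Q\alpha\in\mathbb Z\}\le\sum_{k\in\mathbb Z}\mu(\alpha+k).$$

Part 4 refines the description of the roots modulo $\mathbb Z$ in [BMS3, Theorem 1.2]. It parallels the bounds in [LY] for the nilpotency index of the monodromy of a hypersurface.

**Ideas used from elsewhere.** Step 1 of §3 is the standard local analysis of distractions of monomial ideals [SST, Ch. 3]; see [Hyp] for a recent Stanley–Reisner treatment with generic weights. Our weight is not generic. Lemma 2.1 handles this, using the lifting argument for flabby sheaves on fans from [BBFK, BL]. Proposition 2.4 uses the familiar ordering of maximal cones by a generic linear function [Fu, §5.2].

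## 2. Properties of the index

Let $K,W,\varphi,\Sigma$ be as in §1.2, and put $d=\dim K$. Let $R$ be the ring of complex polynomial functions on $W$. For a cone $\sigma$, let $R_\sigma$ be the corresponding ring for $\operatorname{span}\sigma$. For a simplex $\tau$ write $t_\tau=\prod_{j\in\tau}t_j$.

We use two standard facts about a complete rational simplicial fan $T$ of dimension $d$; see [Da, §10] and [Fu, §§5.2–5.3].

- **(T1)** $H(T)$ vanishes in degrees greater than $d$. Its degree $d$ part is one-dimensional, spanned by $t_\delta$ for any maximal cone $\delta$.
- **(T2)** If $T$ refines $\Sigma_K$, then $\omega^d\neq0$, its degree being $\pm d!\operatorname{vol}K$.

A *model* of $\Sigma$ is a finite simplicial complex $\Delta$ with a vector $r_j\in W$ for each vertex $j$, such that the vectors of each simplex lie in a common cone of $\Sigma$. The vectors may be zero, repeated or linearly dependent.

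The ring $\mathbb C[\Delta]$ is an $R$-algebra via $\theta\mapsto\sum\theta(r_j)t_j$. Define $H(\Delta)$ and $\omega$ by the formulas of §1.2, and let $\nu(\Delta)$ be the nilpotency order of $\omega$ in $H(\Delta)$.

For $\sigma\in\Sigma$ let $\Delta_\sigma$ be the induced subcomplex on $\{j:r_j\in\sigma\}$. Then $R$ acts on $\mathbb C[\Delta_\sigma]$ through $R_\sigma$. Call $\Delta$ *free* if each $\mathbb C[\Delta_\sigma]$ is a free graded $R_\sigma$-module, possibly of infinite rank. We need two examples.

- A simplicial subdivision $T$ is free. Indeed, for $\sigma\ne0$ the complex $T_\sigma$ triangulates a ball, so $\mathbb C[T_\sigma]$ is Cohen–Macaulay by Reisner's theorem. A basis of $(\operatorname{span}\sigma)^*$ is a linear system of parameters for it [St, Chs. II–III].
- Suppose each $\Delta_\sigma$ is a full simplex whose vectors span $\operatorname{span}\sigma$. Then $\mathbb C[\Delta_\sigma]$ is a polynomial ring over $R_\sigma$, so $\Delta$ is free.

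**Lemma 2.1.** *If $\Delta$ is a free model of $\Sigma$ and $\Delta'$ is any model, then $\nu(\Delta')\le\nu(\Delta)$. Hence $\nu(K,\Sigma)$ is well defined, and any free model computes it.*

*Proof.* For a subfan $\Lambda$ put $\Delta_\Lambda=\bigcup_{\sigma\in\Lambda}\Delta_\sigma$. The vectors of each simplex lie in a unique smallest cone. Comparing coefficients of monomials therefore gives
$$\mathbb C[\Delta_\Lambda]=\varprojlim_{\sigma\in\Lambda}\mathbb C[\Delta_\sigma],$$
and likewise for $\Delta'$.

By induction on $\dim\sigma$ we construct degree-preserving $R$-linear maps $f_\sigma:\mathbb C[\Delta_\sigma]\to\mathbb C[\Delta'_\sigma]$ that commute with restriction and send $1$ to $1$. For $\sigma=0$, send $1$ to $1$ and all elements of positive degree to $0$. For $\sigma\ne0$, the maps already constructed give an $R_\sigma$-linear map
$$\mathbb C[\Delta_\sigma]\to\mathbb C[\Delta_{\partial\sigma}]\to\mathbb C[\Delta'_{\partial\sigma}].$$
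The restriction $\mathbb C[\Delta'_\sigma]\to\mathbb C[\Delta'_{\partial\sigma}]$ is surjective, and bijective in degree $0$. By freeness, the displayed map lifts to the required $f_\sigma$.

These maps glue to an $R$-linear map $f:\mathbb C[\Delta]\to\mathbb C[\Delta']$ with $f(1)=1$. Over each $\sigma$, in both models, $\omega$ acts as the linear form $\varphi|_\sigma\in R_\sigma$. So $f$ commutes with multiplication by $\omega$. Applying $f$ to a relation $\omega^k=\sum\theta_ig_i$ with $\theta_i\in W^*$ gives such a relation in $\mathbb C[\Delta']$. ∎

**Lemma 2.2.** *We have $1\le\nu(K,\Sigma)\le d+1$, and $\nu(K,\Sigma)=d+1$ if and only if $\Sigma=\Sigma_K$. Also, $\nu(K,\Sigma)=1$ if and only if $\varphi$ agrees with a linear form on the support of $\Sigma$.*

*Proof.* Take a simplicial subdivision $T$ of $\Sigma_K$. The map $H(T)\to H(T|_\Sigma)$ is surjective. So (T1) and (T2) give the upper bound, with equality for $\Sigma=\Sigma_K$. If $\Sigma\ne\Sigma_K$, then $t_\delta$ maps to zero for some maximal cone $\delta$. Hence $H(T|_\Sigma)$ vanishes in degree $d$. The remaining assertions follow from the definition. ∎

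The *carrier* of a cone in a subdivision is the smallest cone of the original fan containing it. Suppose $\sigma=\sigma_E\in\Sigma$. The cones of $\Sigma$ containing $\sigma$ project to a subfan $\Sigma/\sigma$ of the normal fan of $E$, in $W/\operatorname{span}\sigma$.

**Lemma 2.3.** *Let $T$ be a simplicial subdivision of $\Sigma$, and let $\eta\in T$ have carrier $\sigma=\sigma_E$. Let $\operatorname{st}_T\eta$ be the closed star of $\eta$. Then $\omega^{\nu(E,\Sigma/\sigma)}=0$ in $H(\operatorname{st}_T\eta)$.*

*Proof.* Translate $K$ so that $0\in E$. On the cones containing $\sigma$, the function $\varphi$ agrees with $\min_{\xi\in E}\xi$. Projecting the vectors of $\operatorname{st}_T\eta$ to $W/\operatorname{span}\sigma$ thus gives a model of $\Sigma/\sigma$ with the same element $\omega$. The ring $H(\operatorname{st}_T\eta)$ is a quotient of the ring $H$ of that model. Apply Lemma 2.1. ∎

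**Proposition 2.4.** *Let $y\in W$ and $c\in\mathbb R$. Call a vertex $\xi$ of $K$ high if $\xi(y)>c$, and assume that one exists. Let $\Sigma$ consist of the normal cones of the high vertices and their faces. Then*
$$\nu(K,\Sigma)\le k:=1+\max\{\dim E:\text{all vertices of the face }E\text{ are high}\}.$$

*Proof.* After increasing $c$ slightly, no vertex satisfies $\xi(y)=c$. Choose a simple rational polytope $K'$ whose normal fan $T$ refines $\Sigma_K$. For small $\varepsilon>0$, the polytope $K_\varepsilon=K+\varepsilon K'$ has normal fan $T$. Its vertex $\xi_\delta$ dual to a maximal cone $\delta$ is close to the vertex of $K$ whose normal cone contains $\delta$.

Perturb $y$ slightly so that the numbers $\xi_\delta(y)$ are distinct. Order the maximal cones $\delta_1,\delta_2,\dots$ so that these numbers decrease. The maximal cones of $T|_\Sigma$ then form an initial segment $\delta_1,\dots,\delta_l$.

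Write $y=\sum y_jr_j$ in the basis of ray generators of $\delta_i$. The edges of $K_\varepsilon$ at $\xi_{\delta_i}$ point along the dual basis. So each $y_j$ is nonzero, and the neighbour of $\delta_i$ across the wall omitting $r_j$ comes earlier exactly when $y_j>0$.

Let $\delta_i^+$ and $\delta_i^-$ be the faces spanned by the $r_j$ with $y_j>0$ and $y_j<0$ respectively. On the faces of $K_\varepsilon$ dual to these cones, $y$ attains its maximum, respectively its minimum, at $\xi_{\delta_i}$. Hence:

$(*)$ $\delta_i$ is the first maximal cone containing $\delta_i^+$ and the last one containing $\delta_i^-$.

For $0\le i\le l$ we construct $f_i\in\mathbb C[T]$, homogeneous of degree $k$, that represents $\omega^k\in H(T)$ and restricts to zero on $\delta_1,\dots,\delta_i$. The case $i=l$ proves the proposition. Start with $f_0=\omega^k$.

The restriction of $f_{i-1}$ to $\mathbb C[\delta_i]\cong R$ vanishes on the walls shared with earlier cones. So it equals $g\,t_{\delta_i^+}$ for a homogeneous $g\in R$. If $g=0$ or $\deg g>0$, then $f_i=f_{i-1}-g\,t_{\delta_i^+}$ works, by $(*)$.

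It remains to exclude the case that $g$ is a nonzero constant. Put $\eta=\delta_i^-$. By $(*)$, we have $f_{i-1}=g\,t_{\delta_i^+}$ in $\mathbb C[\operatorname{st}_T\eta]$. Eliminating the variables of $\eta$ identifies $H(\operatorname{st}_T\eta)$ with the ring $H$ of the complete simplicial quotient fan $T/\eta$. There $t_{\delta_i^+}$ is the monomial of a maximal cone. By (T1), $\omega^k\neq0$ in $H(\operatorname{st}_T\eta)$.

Now let $\sigma_E$ be the carrier of $\eta$. The normal cone of each vertex of $E$ contains a maximal cone of $T$ that contains $\eta$. By $(*)$, that cone is one of $\delta_1,\dots,\delta_i$. So all vertices of $E$ are high, and $\dim E+1\le k$. Lemmas 2.2 and 2.3 give $\omega^k=0$ in $H(\operatorname{st}_T\eta)$, a contradiction. ∎

## 3. Proof of Theorem A

### Preliminaries

Let $x^{v_1},\dots,x^{v_r}$ generate $\mathfrak a$. Let $A$ be the matrix with columns
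$$(a_1,\dots,a_{r+n})=(v_1,\dots,v_r,e_1,\dots,e_n),$$
where the $e_i$ are the unit vectors. Put $w_j=1$ for $j\le r$ and $w_j=0$ for $j>r$, and write $w(c)=\sum w_jc_j$.

We have $L_F(a_j)\ge w_j$ for all $F$ and $j$. Set
$$J_G=\{j:L_F(a_j)=w_j\text{ for all }F\supset G\}.$$

The cone $C\subset\mathbb R^{n+1}$ generated by the vectors $\hat a_j=(a_j,w_j)$ is the closed cone over $P\times\{1\}$. Its faces not contained in $\mathbb R^n\times\{0\}$ correspond to the nonempty faces of $P$. The face corresponding to $G$ contains exactly the $\hat a_j$ with $j\in J_G$. In particular, the $a_j$ with $j\in J_G$ span $V_G$. Their sum has positive coordinates, because $G$ is essential.

For $m\in\mathbb Z^n$ define
$$\operatorname{ord}_G(m)=\max\{w(c):c\in\mathbb Z^{r+n},\ Ac=m,\ c_j\ge0\text{ for }j\notin J_G\}.$$
The set is nonempty by the positivity just noted, and it is bounded above by $L_F(m)$ for each $F\supset G$. Clearly $\operatorname{ord}_G(m)$ increases with $G$.

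**Lemma 3.1.** *For $v\in\Gamma\cap G$ and $k\in\mathbb Z$, we have $m\in kv+S_G$ if and only if $\operatorname{ord}_G(m)\ge k$.*

*Proof.* Every $\gamma\in\Gamma$ equals $Ac$ for some $c\in\mathbb N^{r+n}$ with $w(c)=1$. If $\gamma\in G$, then $\sum c_j(L_F(a_j)-w_j)=0$ for all $F\supset G$, so $c$ is supported in $J_G$. This proves "only if".

Conversely, $S_G$ contains $v=2v-v$ and every $a_j-w_jv$. It also contains $w_jv-a_j$ for $j\in J_G$. Now use
$$Ac-kv=\sum_j c_j(a_j-w_jv)+(w(c)-k)v.\qquad∎$$

Thus $(Q,u)$ is a root pair exactly when $u\in V_Q\cap\mathbb Z^n$ and $\operatorname{ord}_Q(u-e)=0$. In that case, $\sigma_G\in\Sigma_{Q,u}$ exactly when $\operatorname{ord}_G(u-e)=0$.

Let $\Delta(Q,u)$ be the simplicial complex generated by the sets $J_G$ with $\sigma_G\in\Sigma_{Q,u}$. For any complex $\Delta$ on $\{1,\dots,r+n\}$, let $\kappa(\Delta)$ be the nilpotency order of $w(t)$ in $\mathbb C[\Delta]/(At)$. Here $(At)$ is the ideal of the $n$ entries of $At$. We set $\kappa(\Delta)=0$ if $\Delta$ is void, meaning that it does not even contain $\emptyset$.

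### Step 1. Localization

We use the following result from [BMS1, §4] and [BMS2, §3]. Let $\ell_i(\mathbf s)$ be the $i$th coordinate of $\sum_{j\le r}s_jv_j$. Then $b_{\mathfrak a}$ is the minimal polynomial of $s_1+\dots+s_r$ in $\mathbb C[s_1,\dots,s_r]/I_{\mathfrak a}$, where $I_{\mathfrak a}$ is generated by
$$g_c=\prod_{c_j<0}\binom{s_j}{-c_j}\prod_{\ell_i(c)>0}\binom{\ell_i(\mathbf s)+\ell_i(c)}{\ell_i(c)},\qquad c\in\mathbb Z^r,\ \sum_j c_j\ge1.$$

Put $z_j=s_j$ for $j\le r$ and $z_{r+i}=-1-\ell_i(\mathbf s)$. This identifies $\mathbb C^r$ with $\{Az=-e\}$, and $\sum s_j$ with $w(z)$. Extend $c$ by $c_{r+i}=-\ell_i(c)$. We obtain exactly the vectors $c\in\mathbb Z^{r+n}$ with $Ac=0$ and $w(c)>0$, which we call *improving*. Up to a nonzero constant,
$$g_c=\prod_{c_j<0}z_j(z_j-1)\cdots(z_j+c_j+1).$$

Fix $p\in\mathbb C^{r+n}$ with $Ap=-e$, and put $t=z-p$. In the local ring at $p$, the element $g_c$ is a unit times $t_{\tau_p(c)}$, where
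$$\tau_p(c)=\{j:p_j\in\mathbb N,\ p_j+c_j<0\}.$$
Let $\Delta_p$ be the complex of sets containing no $\tau_p(c)$ with $c$ improving. The localization of $\mathbb C[\mathbf s]/I_{\mathfrak a}$ at $p$ is then the localization of the graded ring $\mathbb C[\Delta_p]/(At)$ at $t=0$.

A homogeneous element vanishes in this localization only if it is zero. Also, if a polynomial $b$ vanishes to order $k$ at $w(p)$, then $b(w(z))$ is a unit times $w(t)^k$ near $p$. Since ideal membership can be tested locally,
$$\mu(\alpha)=\max\{\kappa(\Delta_p):Ap=-e,\ w(p)=-\alpha\}.\tag{1}$$

### Step 2. Points and root pairs

Let $u\in V_Q\cap\mathbb Z^n$. Suppose $c\in\mathbb Z^{r+n}$ and $q\in\mathbb C^{r+n}$ satisfy
$$Ac=u-e,\quad w(c)=0,\quad Aq=u,\quad c_j\ge0\text{ and }q_j=0\text{ for }j\notin J_Q.\tag{2}$$
Then $p=c-q$ satisfies $Ap=-e$ and $w(p)=-L_Q(u)$.

For $G\supset Q$, we have $J_G\notin\Delta_p$ if and only if some improving $c'$ satisfies $c_j+c_j'\ge0$ for all $j\notin J_G$. This says that $\operatorname{ord}_G(u-e)>0$. Therefore
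$$J_G\in\Delta_p\iff\operatorname{ord}_G(u-e)=0.\tag{3}$$

If $(Q,u)$ is a root pair, then $c$ and $q$ as in (2) exist. By (3), $\Delta(Q,u)\subset\Delta_p$. Hence $\kappa(\Delta(Q,u))\le\kappa(\Delta_p)\le\mu(L_Q(u))$.

Conversely, let $Ap=-e$ with $\Delta_p$ not void. We show that $\Delta_p=\Delta(Q,u)$ for a root pair with $L_Q(u)=-w(p)$. Put $I=\{j:p_j\notin\mathbb N\}$. No $\tau_p(c)$ meets $I$, so the union of $I$ with any face of $\Delta_p$ is again a face.

Let $I\subset\tau\in\Delta_p$. Take the smallest face of $C$ containing the $\hat a_j$ with $j\in\tau$, and let $J$ index all the $\hat a_j$ in that face.

*First, $J\in\Delta_p$.* The vector $\sum_{j\in\tau}\hat a_j$ is in the relative interior of the face. So it is a positive rational combination of all the $\hat a_j$ with $j\in J$. This gives an integer vector $d$ supported in $J$ with $Ad=0$, $w(d)=0$, and $d_j>0$ for $j\in J\setminus\tau$. If $c$ were improving with $\tau_p(c)\subset J$, then $c+kd$ would be improving with $\tau_p(c+kd)\subset\tau$ for large $k$. This contradicts $\tau\in\Delta_p$.

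*Second, $J=J_{G(\tau)}$ for an essential face $G(\tau)$.* The vector $(1,0,\dots,0,-v_1)$ is improving, so $J$ cannot contain all of $r+1,\dots,r+n$. In particular, our face of $C$ is proper. Since $Ap=-e$, each coordinate is positive on some $a_j$ with $j\in I\subset J$. It follows that $J$ contains an index $j\le r$, and that the corresponding face of $P$ lies in no coordinate hyperplane.

Put $Q=G(I)$. Every $G(\tau)$ contains $Q$. So $\Delta_p$ is generated by those $J_G$ with $G\supset Q$ that belong to it, and $J_Q$ is one of them.

Choose $j_0\in J_Q$ with $j_0\le r$. Define $c_j=p_j$ for $j\notin J_Q$, let $c_{j_0}=-\sum_{j\notin J_Q}w_jp_j$, and set the other entries of $c$ to zero. Put $q=c-p$ and $u=Ac+e=Aq$. Then $u\in V_Q\cap\mathbb Z^n$ and (2) holds. By (3), $(Q,u)$ is a root pair and $\Delta_p=\Delta(Q,u)$.

Combining both directions with (1) gives
$$\mu(\alpha)=\max\{\kappa(\Delta(Q,u)):(Q,u)\text{ a root pair},\ L_Q(u)=\alpha\}.\tag{4}$$

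### Step 3. Identification with the index

Choose $B\subset J_Q$ indexing a basis of $V_Q$. The complex $\Delta(Q,u)$ is the join of the simplex $B$ with the complex $\Delta^\circ$ generated by the sets $J_G\setminus B$, for $\sigma_G\in\Sigma_{Q,u}$. Let $r_j$ be the image of $a_j$ in $W=\mathbb R^n/V_Q$.

Use $|B|$ of the equations $At=0$ to eliminate the $t_j$ with $j\in B$. The remaining equations are $\sum\theta(r_j)t_j=0$ for $\theta\in W^*$. Thus
$$\mathbb C[\Delta(Q,u)]/(At)\cong H(\Delta^\circ),$$
and $w(t)$ corresponds to $\sum_{j\notin B}(w_j-L_Q(a_j))t_j$.

If $j$ is a vertex of $\Delta^\circ$, then $\min_{F\supset Q}L_F(a_j)=w_j$. This has two consequences. First, $\varphi(r_j)=w_j-L_Q(a_j)$, so $w(t)$ corresponds to $\omega$. Second, $r_j\in\sigma_G$ if and only if $j\in J_G$.

Hence $\Delta^\circ$ is a model of $\Sigma_{Q,u}$, and $\Delta^\circ_{\sigma_G}$ is the full simplex on $J_G\setminus B$. Its vectors span $V_G/V_Q$, so the model is free. Lemma 2.1 gives
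$$\kappa(\Delta(Q,u))=\nu(Q,u).\tag{5}$$
Equations (4) and (5) prove the formula in Theorem A. The remaining assertions are Lemma 2.2. ∎

## 4. Proof of Corollary E

**Part 1.** Let $u\in M_Q\cap V_Q$ with $L_Q(u)=\alpha<\lambda+1$. For every $F\supset Q$,
$$\operatorname{ord}_F(u-e)\le\alpha-L_F(e)<1.$$
So $(Q,u)$ is a root pair with $\Sigma_{Q,u}=\Sigma_Q$. Apply Theorem A.

**Part 2.** Let $(Q,u)$ be a root pair. With $B$ as in Step 3, write $u=\sum_{j\in B}\beta_ja_j$ and put $c_j=\lceil\beta_j\rceil-1$. The integer vector $u-\sum c_ja_j$ is a positive combination of the $a_j$ with $j\in B$. Its coordinates are positive because $Q$ is essential. Hence
$$0=\operatorname{ord}_Q(u-e)\ge\sum_{j\in B} w_jc_j\ge L_Q(u)-|B|.$$
Also $L_F(u-e)\ge0$ for $F\supset Q$. Therefore
$$0<L_Q(u)\le\dim Q+1.\tag{6}$$
Together with $\nu(Q,u)\le n-\dim Q$, this proves the bound.

For sharpness, write $\alpha=k-1+j/m$ with $1\le k\le n$ and $1\le j\le m$. Take $\mathfrak a=(x_1,\dots,x_{k-1},(x_k\cdots x_n)^m)$. The forms $L_F$ are $x_1+\dots+x_{k-1}+x_i/m$ for $i\ge k$. Their facets meet in a face $Q$ of codimension $n-k+1$. Apply Part 1 to $u=(1,\dots,1,j,\dots,j)$, which has $k-1$ initial ones.

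**Part 3.** Multiplicity $n$ requires a root pair with $Q=\{v\}$ a vertex. Then $v$ has positive coordinates, $u=\alpha v$, and $0<\alpha\le1$ by (6). The converse follows from Part 1, since $\mathbb Z^n_{>0}\subset M_Q$.

**Part 4.** The first inequality follows from Theorem A. For the second, take $u\in V_Q\cap\mathbb Z^n$ with $L_Q(u)=\alpha$, a point $v\in\Gamma\cap Q$, and a simplicial subdivision $T$ of $\Sigma_Q$.

For $\eta\in T$ with carrier $\sigma_G$, put $o(\eta)=\operatorname{ord}_G(u-e)$. Let $H_k\subset H(T)$ be the ideal generated by the $t_\eta$ with $o(\eta)\ge k$. It is the whole ring for $k\ll0$ and zero for $k\gg0$.

Suppose $o(\eta)=k$, and let $\Sigma=\{\sigma_{G'}:\operatorname{ord}_{G'}(u-e)\le k\}$. Then $(G,u-kv)$ is a root pair with $L_G(u-kv)=\alpha-k$, and $\Sigma/\sigma_G=\Sigma_{G,u-kv}$.

Multiplication by $t_\eta$ defines a map $\mathbb C[T]\to H(T)/H_{k+1}$. It factors through $H(\operatorname{st}_{T|_\Sigma}\eta)$. Indeed, if a simplex $\tau$ is outside that star, then $\tau\cup\eta$ is either not a cone or a cone with $o>k$.

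Lemma 2.3 and Theorem A now give $\omega^{\mu(\alpha-k)}H_k\subset H_{k+1}$. So $\omega^{\sum_k\mu(\alpha-k)}=0$ in $H(T)$. By (T2), the exponent is at least $\operatorname{codim}Q$. ∎

**Finiteness.** Adding to $u$ a difference of two points of $\Gamma\cap Q$ changes neither $L_Q(u)$ nor $\Sigma_{Q,u}$. These differences generate a subgroup of finite index in $\{m\in V_Q\cap\mathbb Z^n:L_Q(m)=0\}$. By (6), there are only finitely many root pairs up to such translations.

**At most four variables.** If $\Sigma_{Q,u}\ne\Sigma_Q$, then $Q$ is not a vertex, by (6) and the proof of Part 1. So for $n\le4$, Lemma 2.2 determines every exponent. It is $\operatorname{codim}Q$ when $\Sigma_{Q,u}=\Sigma_Q$. Otherwise it is $1$ if $\varphi$ agrees with a linear form on the support of $\Sigma_{Q,u}$, and $2$ if not.

## 5. Proof of Theorem B

We first show that, under the hypothesis,
$$\operatorname{ord}_G(m)=\Big\lfloor\min_{F\supset G}L_F(m)\Big\rfloor.$$
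Let $k$ be the right-hand side. We already know that $\operatorname{ord}_G(m)\le k$.

The vector $(g,h)=\sum_{j\in J_G}\hat a_j$ has $h\ge1$ and lies in the relative interior of the face of $C$ corresponding to $G$. The vector $(m,k)$ satisfies the inequalities of all facets of $C$ through that face. So $(m+lg,k+lh)\in C$ for large $l$.

This says that $x^{m+lg}$ lies in the integral closure of $\mathfrak a^{k+lh}$, hence in $\mathfrak a^{k+lh}$. Thus $m+lg=Ac$ with $c\in\mathbb N^{r+n}$ and $w(c)=k+lh$. Subtracting $l$ from each $c_j$ with $j\in J_G$ gives $\operatorname{ord}_G(m)\ge k$.

Consequently, for $u\in V_Q\cap\mathbb Z^n$ with $L_Q(u)=\alpha$, and for $G\supset Q$,
$$\operatorname{ord}_G(u-e)=\Big\lfloor\alpha-\max_{F\supset G}L_F(e)\Big\rfloor.\tag{7}$$
If $Q$ satisfies the conditions in Theorem B, such a $u$ exists. By (7), it gives a root pair with $\Sigma_{Q,u}=\Sigma_Q$. Hence $\mu(\alpha)\ge\operatorname{codim}Q$.

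Conversely, let $(Q,u)$ be any root pair with $L_Q(u)=\alpha$. By (7), $L_F(e)\le\alpha$ for all $F\supset Q$. Moreover, $\Sigma_{Q,u}$ consists of the cones $\sigma_F$ with $L_F(e)>\alpha-1$ and their faces.

Apply Proposition 2.4 with $y$ the image of $e$ and $c=\alpha-1-L_Q(e)$. It gives a face $G\supset Q$ such that $L_F(e)>\alpha-1$ for all $F\supset G$, and
$$\nu(Q,u)\le1+\dim K_G=\operatorname{codim}G.$$
Since $u\in V_G$, we have $m_G\alpha\in\mathbb Z$. So $G$ satisfies the conditions in the theorem. ∎

**Example.** Let $\mathfrak a$ be generated by all squarefree monomials of degree $d$, where $1\le d<n$, and put $c=n-d$. Then
$$b_{\mathfrak a}(s)=\prod_{k=1}^d\Big(s+1+\Big\lceil\frac ck\Big\rceil\Big)\prod_{\beta\in\mathcal B}(s+1+\beta),$$
where $\mathcal B$ is the set of non-integers of the form $j/k$ with $1\le k\le d$ and $c\le j<c+k$.

To see this, note that $x^m\in\mathfrak a^l$ if and only if $\sum_i\min(m_i,l)\ge ld$. So all powers are integrally closed, and $P=\{x\ge0:\sum_i\min(x_i,1)\ge d\}$.

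The essential facets are $\sum_{i\in S}x_i=k$, where $|S|=c+k$ and $1\le k\le d$. They have $m_F=k$ and $L_F(e)=1+c/k$.

An essential face corresponds to a pair $S_0\subset S_1$ with $|S_0|>c$. Here $S_0=\{i:x_i<1\}$ and $S_1=\{i:x_i\le1\}$ at a relative interior point $x$. The face has codimension $|S_1|-|S_0|+1$ and lies in exactly the facets with $S_0\subset S\subset S_1$. If $S_0\ne S_1$, some coordinate equals $1$ on the face, so $m_Q=1$.

By Theorem B, the non-integral roots are simple and are as listed. For an integer $\alpha$, the multiplicity $\mu(\alpha)$ is the number of $k\in\{1,\dots,d\}$ with $1+\lceil c/k\rceil=\alpha$. For $n=3$ and $d=2$ we recover the value $(s+\frac32)(s+2)^2$ computed in [BMS1].

## 6. Proof of Theorem C

For a linear form $\xi$ with nonnegative coefficients, put $h(\xi)=\min_P\xi$. Decomposing the integral according to the orders of the coordinates gives
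$$Z(s)=(1-q^{-1})^n\sum_{\xi\in\mathbb N^n}q^{-\xi(e)-s\,h(\xi)}$$
in both the $p$-adic and the motivic case [HMY, §§2 and 4].

The function $h$ is linear on each cone of the normal fan of $P$. For a ray $\rho$ with primitive generator $\xi_\rho$, put $k_\rho=\xi_\rho(e)>0$ and $N_\rho=h(\xi_\rho)$. We have $N_\rho>0$ exactly when the corresponding facet $F$ is essential, and then $k_\rho/N_\rho=L_F(e)$.

Order the rays by increasing $k_\rho/N_\rho\in(0,\infty]$, breaking ties arbitrarily. Let $T$ be the pulling triangulation of the normal fan for this order [DRS, §4.3]. Thus a cone $\sigma$ with first ray $\rho$ is subdivided by joining $\rho$ to the triangulated faces not containing $\rho$. In particular, $T$ has no new rays, and every nonzero cone of $T$ contains the first ray of its carrier.

Summing over the relative interiors of the cones of $T$ gives
$$Z(s)=\sum_{\tau\in T}\frac{(1-q^{-1})^nR_\tau(q^{-1},q^{-s})}{\prod_{\rho\subset\tau}(1-q^{-k_\rho-N_\rho s})}$$
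with integer polynomials $R_\tau$. The topological zeta function is the specialization $q\to1$:
$$Z_{\rm top}(s)=\sum_{\dim\tau=n}\frac{R_\tau(1,1)}{\prod_{\rho\subset\tau}(k_\rho+N_\rho s)}.$$
It remains to show that $\prod_{\rho\subset\tau}(k_\rho+N_\rho s)$ divides $b_{\mathfrak a}(s)$ for every $\tau\in T$.

Fix $\alpha$, and let $\tau'$ be the face of $\tau$ spanned by the rays with $k_\rho=\alpha N_\rho$. We must prove $\dim\tau'\le\mu(\alpha)$, and we may assume $\tau'\ne0$.

Let $\sigma$ be the carrier of $\tau'$. The first ray of $\sigma$ lies in $\tau'$, so all rays of $\sigma$ have ratio at least $\alpha$. The linear function $\xi(e)-\alpha h(\xi)$ is therefore nonnegative on $\sigma$. It vanishes on $\tau'$, which meets the relative interior of $\sigma$. So it vanishes on all of $\sigma$.

Let $Q$ be the face of $P$ dual to $\sigma$. We have shown that every facet $F\supset Q$ is essential and has $L_F(e)=\alpha$. A nonempty intersection of $P$ with a coordinate hyperplane is a facet, so $Q$ is essential.

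The space $V_Q$ is the locus where the forms $L_F$ with $F\supset Q$ agree. Hence $e\in V_Q\cap M_Q$ and $L_Q(e)=\alpha$. Since $\operatorname{ord}_G(0)=0$ for every $G$, the pair $(Q,e)$ is a root pair with $\Sigma_{Q,e}=\Sigma_Q$. By Theorem A,
$$\mu(\alpha)\ge\operatorname{codim}Q=\dim\sigma\ge\dim\tau'.\qquad∎$$

## 7. Proof of Theorem D

Put $n=d+2$. By a rational affine isomorphism, place $K$ in the open simplex $\{\xi\in\mathbb R_{>0}^{d+1}:\sum\xi_i=1\}$. For $x\in\mathbb R^{d+1}$ put $\varphi(x)=\min_{\xi\in K}\xi(x)$.

Let $D$ be a sufficiently large and divisible positive integer. Only finitely many conditions will be imposed on $D$, so one value works for all $\Sigma$. Define
$$P=\{(x,t)\in\mathbb R_{\ge0}^{d+1}\times\mathbb R_{\ge0}:\varphi(x)+t\ge D\}.$$
By homogeneity of $\varphi$, every vertex of $P$ other than $(0,D)$ has $t=0$. We require all vertices to be integral.

At the positive point $\frac D2e$, all the inequalities $\xi(x)+t\ge D$ with $\xi\in K$ are equalities. So the essential faces of $P$ are exactly
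$$G_E=\{(x,t)\in P:\xi(x)+t=D\text{ for all }\xi\in E\},$$
for the nonempty faces $E$ of $K$. They all contain $Q=G_K$, and $K_Q\cong K$.

Let $\mathcal E$ be the set of faces $E$ with $\sigma_E\in\Sigma$. It contains $K$ and is closed under passing to larger faces. For each face $E$, fix a rational point $\xi_E$ in its relative interior. Put
$$\Gamma=\{(x,t)\in P\cap\mathbb Z^n:\ t\ge D,\ \text{ or }\ \xi_E(x)\ge D\text{ for all }E\in\mathcal E\}.$$
This set is stable under adding $\mathbb N^n$ and contains the vertices of $P$. So it defines a monomial ideal with Newton polyhedron $P$. The point $u=De$ lies in $M_Q\cap V_Q$, and $L_Q(u)=2$.

**Claim 1.** *If $E\in\mathcal E$, then $u\notin M'_{G_E}$.*

The function $\psi(x,t)=\xi_E(x)/D+\lfloor t/D\rfloor$ is superadditive on $\mathbb Z^n$ and is at least $1$ on $\Gamma$. If $\gamma=(x,t)\in\Gamma\cap G_E$, then $\xi_E(x)+t=D$ forces $t\in\{0,D\}$, so $\psi(-\gamma)=-1$. Hence $\psi\ge0$ on $S_{G_E}$, and $\psi\ge1$ on $M'_{G_E}-e$. But $\psi(u-e)=(D-1)/D<1$.

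**Claim 2.** *If $E\notin\mathcal E$, then every $u'\in V_{G_E}\cap\mathbb Z^n$ with $L_{G_E}(u')=2$ lies in $M'_{G_E}$.*

Choose a rational $x$ whose minimum on $K$ is attained exactly on $E$. After adding a multiple of $(1,\dots,1)$ and rescaling, $x$ is positive and $\varphi(x)=1$. No $E'\in\mathcal E$ is contained in $E$, so $\xi_{E'}(x)>1$ for all $E'\in\mathcal E$. Choose a rational $\varepsilon\in(0,1)$ with $(1-\varepsilon)\xi_{E'}(x)>1$ for all these $E'$.

Put $g=D((1-\varepsilon)x,\varepsilon)$, and fix a basis of the lattice
$$\Lambda=\{(x',t')\in\mathbb Z^n:\xi(x')+t'=0\text{ for all }\xi\in E\}.$$
This lattice does not depend on $D$, whereas the slack in each strict inequality satisfied by $g$ grows linearly with $D$. So for large and divisible $D$, the point $g$ and its translates by the basis vectors lie in $\Gamma\cap G_E$. Thus $\Lambda\subset S_{G_E}$.

Since $u'-2g\in\Lambda$ and $g-e\in\mathbb N^n$, we obtain
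$$u'=e+g+(g-e)+(u'-2g)\in M'_{G_E}.$$
This proves Claim 2.

By the two claims, $(Q,u)$ is a root pair and $\Sigma_{Q,u}=\Sigma$. By Claim 2, every root pair $(Q',u')$ with $L_{Q'}(u')=2$ satisfies $\Delta(Q',u')\subset\Delta(Q,u)$. Passing to a subcomplex cannot increase $\kappa$. Equations (4) and (5) therefore give $\mu(2)=\nu(K,\Sigma)$. ∎

**Examples.** Let $K$ be a $d$-simplex, and let $\Sigma$ consist of the cones of dimension at most $k$, where $0\le k\le d$. Then $H(\Sigma)=\mathbb C[\omega]/(\omega^{k+1})$. So for $n\ge3$, ideals with one and the same integral closure realize all of the multiplicities $1,\dots,n-1$ at the root $-2$.

Next let $K$ be a quadrilateral, and let $\Sigma$ consist of $0$ and the rays normal to two opposite edges. By Lemma 2.2, $\mu(2)=2$ if these edges are parallel, and $\mu(2)=1$ otherwise. Thus the exponent in Theorem A is not determined by the inclusion of posets $\Sigma_{Q,u}\subset\Sigma_Q$.
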